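\documentclass[a4paper,aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Many-photon bunching inside a quantum memory cell at a linear cost in single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one ideal memory cell with a fixed number of spin waves, a photon counter and
feedback on the driving fields converts sequentially written single photons into an exact
$N$-photon Fock state or an exact $N$-photon NOON state, with probability one and with a mean
number of input photons that grows only linearly with $N$.
\end{abstract}
\maketitle

\section{Introduction}

Independent single photons are the raw material of linear-optical quantum information
processing~\cite{KLM}. They are usually emitted at random moments and must be brought together
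before they can interfere. A quantum memory can do both jobs, since it stores the photons and also
acts on them as a controllable linear network~\cite{Losev2016,Campbell}.

An analog of the Hong-Ou-Mandel effect~\cite{HOM} for light stored in a tripod medium was described
in~\cite{Raczynski}. Losev, Golubeva, Manukhova and Golubev~\cite{Losev2020} showed that two photons,
written one after the other into an ideal tripod cell, can be retrieved as two pulses in the state
\begin{equation}
\ket{\Psi_N}=\frac{1}{\sqrt2}\bigl(\ket{N}_1\ket{0}_2+e^{i\varphi}\ket{0}_1\ket{N}_2\bigr)
\label{noon}
\end{equation}
with $N=2$. Such NOON states are wanted in metrology for much larger $N$. We therefore ask how many
single photons, on average, must be spent on one state~(\ref{noon}) when only passive linear
operations, storage and photon counting are available. We call this number the \emph{cost}.

The early fixed circuits herald $\ket{\Psi_N}$ with an exponentially small
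probability~\cite{Fiurasek,Kok,Pryde}; see~\cite{Forbes} for a review. Armezzani \emph{et al.}~\cite{Armezzani}
recently found much better fixed circuits, which take multiphoton Fock states as inputs. Cable and
Dowling~\cite{CableDowling} obtained an efficient scheme with feed-forward, but it starts from two
large Fock states and its output is approximate: the fidelity is about $0.94$ when half of the photons
are detected in its first stage. To our knowledge, the best scaling for exact NOON states made from
single photons is still that of Cerf, Fiur\'a\v{s}ek, Iblisdir and Massar~\cite{Cerf}. They double the
size repeatedly with the help of memories, at a cost of the order of
$(4\sqrt\pi)^{\log_2N}N^{(\log_2N-1)/4}$, which exceeds every power of $N$.

Even collecting the photons into one Fock state $\ket{N}$ is expensive. Motes \emph{et al.}~\cite{Motes}
fuse Fock states and recycle the failures, using a number of memories that grows with $N$. They
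estimate a cost of order $N^{4.42}$ for a simple strategy, and their simulations of better strategies
still give a superlinear cost. Efficient photon addition is possible with
down-conversion~\cite{McCusker}, but this is an active nonlinear process and lies outside our setting.

In this work we prove that both states can be made exactly at a cost proportional to $N$. This scaling
is optimal, because the cost cannot be below $N$. A cell with three spin waves produces $\ket N$ at a
cost of at most $19N$, whereas a cell with two spin waves, operated as in~\cite{Losev2020}, requires an
exponential cost. A cell with ten spin waves produces $\ket{\Psi_N}$ at a cost of at most
$7.5\times10^4\,(N+30)$.

The method is to arrange the measurements so that \emph{every} outcome leaves an exact state of the
required family, of known size, and so that this size increases on average. Growth by a biased random
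walk and fusion with harmless failures are familiar from cluster states~\cite{Nielsen,BrowneRudolph},
where each photon has its own modes. Here all photons must end up in the same one or two modes, and
they cannot be addressed individually.

\section{Growth of Fock and NOON states in a multichannel memory}

\subsection{Writing, readout and counting}

Consider atoms with one populated ground level, one excited level and $M$ storage levels; the tripod
is the case $M=2$. When there are far fewer excitations than atoms, the interaction Hamiltonian is
\begin{equation}
\hat H=i\hbar\int dz\,\hat P^\dag\Bigl(g\sqrt{\rho}\,\hat E+\sum_{j=1}^M\Omega_j\hat S_j\Bigr)+\text{h.c.}
\end{equation}
Here $\hat E$, $\hat P$ and $\hat S_j$ are the bosonic amplitudes of the signal, the optical coherence
and the spin waves, $g$ is the coupling constant and $\rho$ is the linear density of atoms. For Rabi
frequencies $\Omega_j=\Omega u_j$ with $\sum_j|u_j|^2=1$, only the superposition $\sum_ju_j\hat S_j$
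enters $\hat H$. The cell is an ordinary $\Lambda$ memory for this superposition and leaves the
orthogonal ones untouched.

As in the derivation of $\ket{\Psi_2}$ in~\cite{Losev2020}, we take identical photons in a Schmidt mode
of the memory with unit eigenvalue, and we neglect the decay of the spin waves. We add an ideal
number-resolving counter at the output. The cell is then a set of $M$ oscillators with two operations:
\begin{enumerate}
\item[(i)] write one photon, whenever it arrives, into any empty superposition of spin waves;
\item[(ii)] read out any superposition completely, and either count its photons or release it as output.
\end{enumerate}
The driving fields may depend on earlier counts. From now on ``wave'' means any normalized
superposition. A unitary change of the basis of waves is only a relabeling, so a known phase $\varphi$
in Eq.~(\ref{noon}) can be changed at will and we do not track it.

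Let $\hat{\mathbf a}$ be the column of annihilation operators of $D$ waves. We call a \emph{tap} the
transformation
\begin{equation}
\hat{\mathbf a}'=T\hat{\mathbf a},\qquad \hat d_j=v_j\hat{\mathbf a}\quad(j=1,\dots,J),\qquad
T^\dag T+\sum_jv_j^\dag v_j=1,
\label{tap}
\end{equation}
followed by counting in the modes $\hat d_j$, while the $D$ waves $\hat{\mathbf a}'$ stay in the cell.
Vacuum terms are omitted in Eq.~(\ref{tap}), since they do not contribute to normally ordered averages.

Any tap can be performed with $J$ complete readouts and one additional empty wave. For $J=1$ the
$(D+1)\times D$ matrix formed by $T$ and $v_1$ is an isometry. It extends to a change of basis of the
$D+1$ waves, after which $\hat d_1$ is read out and becomes the empty wave. For $J>1$, first perform the
tap with $v_1$ and $T_1=(1-v_1^\dag v_1)^{1/2}$. The matrix $W$ formed by $T,v_2,\dots,v_J$ obeys
$W^\dag W=T_1^2$, so $W=W'T_1$ with an isometry $W'$. This $W'$ is a tap with $J-1$ counted modes, and
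the claim follows by induction.

\subsection{Adding single photons to a Fock state}

We first show why two waves are not enough. For $M=2$, every counted readout leaves a Fock state
$\ket n$ in a single wave. A new photon gives $\ket{n,1}$, and the next readout leaves $n'$ photons in
some wave $\hat o=\sqrt\tau\,\hat a+\sqrt{1-\tau}\,\hat b$ (phases play no role). Further readouts can only
lower $n'$. We have
\begin{equation}
\langle\hat o^{\dag k}\hat o^k\rangle=k!\left[\tau^k\binom nk+k\,\tau^{k-1}(1-\tau)\binom n{k-1}\right].
\end{equation}
Let a bar denote the average over outcomes, and put $w=1+\tau/2$. Summation with the weights
$2^{-k}/k!$ gives $\av{(3/2)^{n'}}=w^n+\frac{1-\tau}2w^{n-1}(w+n\tau/2)$. Since
$(3/2)^n\ge w^n+\frac{1-\tau}2nw^{n-1}$,
\begin{equation}
\av{(3/2)^{n'}}-(3/2)^n\le\frac{1-\tau}2\,w^{n-1}\Bigl(w+\frac{n\tau}2-n\Bigr)\le\frac12 .
\end{equation}
Indeed, the bracket is nonpositive for $n\ge3$, and for $n=0,1,2$ the middle expression is at most
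$1/2$, $1/8$ and $3/8$. Each photon thus raises the mean of $(3/2)^n$ by at most $1/2$. With operations
(i) and (ii) in a tripod, the cost of $\ket N$ is therefore at least $2[(3/2)^N-1]$ for any feedback.

A third wave allows taps on two occupied waves. Let $\hat a$ hold $n$ photons, and write one photon
into $\hat b$. Fix $\epsilon$, $t$ and $K$, put $p=\epsilon/(n+1)$ and $\kappa=1-t^2$, and consider the tap
\begin{equation}
\hat a'=\sqrt{1-p}\,\hat a+\sqrt{p\kappa}\,\hat b,\qquad \hat b'=t\,\hat b,\qquad
\hat d=\sqrt p\,\hat a-\sqrt{(1-p)\kappa}\,\hat b .
\label{ratchet}
\end{equation}
We apply it $K$ times, \emph{but stop as soon as it gives a nonzero count}. We then read out and count
the wave $\hat b$. The stored state acts as a reference field that is switched off by a click, in the
spirit of the Dolinar receiver~\cite{Dolinar}. Whatever the outcome, this cycle leaves a Fock state with
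$n'=n+1-r$ photons, where $r$ is the total count. Hence
\begin{equation}
\av{n'-n}=\Pr(r=0)-\av{\max(r-1,0)} .
\label{gain1}
\end{equation}

After $j$ taps without a count, the unnormalized state is $\ket{\psi_j}=x_j\ket{n+1,0}+y_j\ket{n,1}$,
where $x_0=0$, $y_0=1$ and
\begin{equation}
x_j=(1-p)^{n/2}\bigl(\sqrt{1-p}\,x_{j-1}+\sqrt{\epsilon\kappa}\,y_{j-1}\bigr),\qquad
y_j=(1-p)^{n/2}\,t\,y_{j-1}.
\end{equation}
All amplitudes are nonnegative, and $(1-p)^n\ge(1-p)^{n+1}\ge1-\epsilon$. Therefore
$x_K\ge(1-\epsilon)^{K/2}\sqrt{\epsilon\kappa}\sum_{j<K}t^j$, that is,
\begin{equation}
\Pr(r=0)=x_K^2\ge\epsilon(1-\epsilon)^K\,\frac{1+t}{1-t}\,(1-t^K)^2 .
\label{p0}
\end{equation}

If no tap gives a count, then $r\le1$. Suppose instead that the tap applied to $\ket{\psi_j}$ gives
$k\ge1$ counts and the final readout gives $l$. Then $r-1\le k(k-1)/2+kl$. The right-hand side vanishes
for $k=0$, so this tap contributes at most
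$\frac12\|\hat d^2\psi_j\|^2+\|\hat d\,\hat b'\psi_j\|^2$ to the last term of Eq.~(\ref{gain1}).
From Eq.~(\ref{ratchet}) and $x_j^2+y_j^2\le1$,
\begin{align}
\|\hat d^2\psi_j\|^2&=\Bigl[p\sqrt{n(n+1)}\,x_j-2\sqrt{p(1-p)\kappa n}\,y_j\Bigr]^2+p^2n(n-1)y_j^2
\le\epsilon^2+4\epsilon\kappa y_j^2,\\
\|\hat d\,\hat b'\psi_j\|^2&=pn\,t^2y_j^2\le\epsilon(1-\kappa)y_j^2 .
\end{align}
Summing over $j=0,\dots,K-1$ with $y_j\le t^j$, we find
\begin{equation}
\av{\max(r-1,0)}\le\frac{K\epsilon^2}2+\epsilon\,\frac{1+\kappa}{\kappa}\,(1-t^{2K}).
\label{loss}
\end{equation}

Choose $\epsilon=0.01$, $t=0.95$ and $K=25$, so that $t^K\approx0.27739$ and
$(1-\epsilon)^K\approx0.77782$. The bound~(\ref{p0}) exceeds $0.1583$ and the bound~(\ref{loss}) is
below $0.1052$. Thus $\av{n'-n}>1/19$ for every $n$.

We start from $n=0$ and repeat the cycle until $n=N$. The size rises by at most one per cycle, so it
cannot skip $N$. Let $L$ be the number of cycles. Adding the mean increments of the first $\min(L,j)$
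cycles gives $\av{\min(L,j)}/19\le N$ for every $j$. Each cycle uses one photon. \emph{Hence a cell with
three spin waves produces the exact state $\ket N$ with probability one, at a cost}
\begin{equation}
\mathcal C_{\rm Fock}(N)\le19N .
\label{fock}
\end{equation}

\subsection{Merging of two Fock states in one arm and in two arms}

For NOON states we will need a gain of several photons per cycle. Let the waves $\hat a$ and $\hat b$ be
in the state $\ket{n,m}$. Counting a few photons creates a relative phase between
them~\cite{Molmer}, and this phase can be used to combine the two states, as proposed by
Cable~\cite{CableThesis,CableDowling}. We need a bound on the gain that stays positive when $m$ is fixed
and $n$ is arbitrarily large.

Put $p=\mu/n<1$ and $q=s/m<1$, and apply the tap
\begin{equation}
\hat a'=\sqrt{1-p}\,\hat a,\qquad\hat b'=\sqrt{1-q}\,\hat b,\qquad
\hat d_j=\tfrac12\bigl(\sqrt p\,\hat a+i^j\sqrt q\,\hat b\bigr),\quad j=0,1,2,3 .
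\end{equation}
The counts $k_j$ determine a pure state of $\hat a',\hat b'$ with a definite total photon number. Let $G$
be its $2\times2$ coherence matrix, with diagonal entries $A=\langle\hat a'^\dag\hat a'\rangle$ and
$\langle\hat b'^\dag\hat b'\rangle$ and off-diagonal entry $Z=\langle\hat a'^\dag\hat b'\rangle$. We read out
and count the less populated eigenwave of $G$. A Fock state $\ket{n'}$ remains, and its mean size is the
larger eigenvalue $\Lambda$ of $G$.

The matrix inequality $\Lambda G\ge G^2$ implies $\Lambda\ge A+|Z|^2/A$; if $A=0$, then $Z=0$ and the last
term is dropped. For any function $f$ of the counts, the Cauchy-Schwarz inequality then gives
\begin{equation}
\av{n'}\ge\av A+\frac{\bigl|\av{f^*Z}\bigr|^2}{\av{|f|^2A}},\qquad\av A=n-\mu .
\label{cs}
\end{equation}
Take $f=\sum_ji^{-j}k_j$. Inside normally ordered averages, $f$ is represented by
$\sqrt{pq}\,\hat a^\dag\hat b$. Normal ordering of $|f|^2$ adds the shot noise $\sum_jk_j$, so $|f|^2$ is
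represented by $pq\,\hat a^\dag\hat b^\dag\hat a\hat b+p\,\hat a^\dag\hat a+q\,\hat b^\dag\hat b$. In the state
$\ket{n,m}$ we obtain
\begin{align}
\av{f^*Z}&=\sqrt{pq(1-p)(1-q)}\;nm,\\
\av{|f|^2A}&=(1-p)\bigl[pq\,n(n-1)m+p\,n(n-1)+q\,nm\bigr]\le(1-p)\,n\,(\mu s+\mu+s).
\end{align}
Equation~(\ref{cs}) becomes $\av{n'-n}\ge\mu s(m-s)/(\mu s+\mu+s)-\mu$. With $s=3$ and $\mu=3/2$,
\begin{equation}
\av{n'-n}\ge\frac92\qquad\text{for } m=15 \text{ and every } n\ge2 .
\label{merge}
\end{equation}

Any such procedure can be run coherently in two arms. Give each wave an arm index $\sigma=1,2$, and
consider a state
\begin{equation}
\bigl[F(\hat a_1^\dag,\hat b_1^\dag)+e^{i\varphi}F(\hat a_2^\dag,\hat b_2^\dag)\bigr]\ket0,
\label{twoarm}
\end{equation}
where $F$ is a homogeneous polynomial of positive degree. Apply the same tap to both arms, but count the
modes $\hat d_{j\pm}=(\hat d_{j1}\pm\hat d_{j2})/\sqrt2$. If $\hat d_{j1}$ holds $k_j$ photons, the counts
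$k_{j+},k_{j-}$ with sum $k_j$ have the amplitude $2^{-k_j/2}\binom{k_j}{k_{j-}}^{1/2}$. If $\hat d_{j2}$
holds them, the amplitude differs only by the factor $(-1)^{k_{j-}}$.

The new state therefore again has the form~(\ref{twoarm}). The polynomial $F$ changes as it would in one
arm with the counts $k_j$, and $\varphi$ changes by the known amount $\pi\sum_jk_{j-}$. The totals $k_j$
also have the same distribution as in one arm. They commute with the total photon number of arm 1, stored
and emitted, and this number distinguishes the two terms of Eq.~(\ref{twoarm}), so the terms do not
interfere in these probabilities.

Below we write only the occupied waves in each term. The two-arm merging converts
\begin{equation}
\frac1{\sqrt2}\bigl(\ket n_{a_1}\ket m_{b_1}+e^{i\varphi}\ket n_{a_2}\ket m_{b_2}\bigr)
\label{linked}
\end{equation}
into an exact NOON state $\ket{\Psi_{n'}}$ of known size, which obeys Eq.~(\ref{merge}). The size $n'=0$
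means an empty cell.

\subsection{Linking a NOON state to an ancilla}

It remains to obtain the state~(\ref{linked}) from $\ket{\Psi_n}$ without ever revealing the occupied arm.
For this we adapt the type-II fusion of~\cite{BrowneRudolph}. That gate needs exactly one photon from each
input, whereas a tap takes a random number of photons from a NOON state. We will see that it is enough
for one of the two inputs to be a single photon.

Let $\ket{\Psi_n}$, with $n\ge2$ and $\varphi=0$, occupy $\hat a_1,\hat a_2$. Let four other waves hold the
ancilla
\begin{equation}
\ket{X_m}=\frac1{\sqrt2}\bigl(\hat c_1^\dag\ket m_{b_1}+\hat c_2^\dag\ket m_{b_2}\bigr)
=\frac1{\sqrt2}\bigl(\hat c_+^\dag\ket{\Phi_+}+\hat c_-^\dag\ket{\Phi_-}\bigr).
\end{equation}
Here $\ket{\Phi_\pm}=(\ket m_{b_1}\pm\ket m_{b_2})/\sqrt2$ and
$\hat c_\pm=(\hat c_1\pm\hat c_2)/\sqrt2$; the waves $\hat a_\pm$ and $\hat b_\pm$ are defined likewise. Put
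$p=\nu/n$ with $0<\nu\le1$, and apply the tap
\begin{equation}
\hat d_{1,2}=\frac{\sqrt p\,\hat a_+\pm\hat c_+}{\sqrt2},\qquad
\hat d_{3,4}=\frac{\sqrt p\,\hat a_-\pm\hat c_-}{\sqrt2},\qquad
\hat a'_\pm=\sqrt{1-p}\,\hat a_\pm ,
\end{equation}
which empties the $c$ waves and leaves the $b$ waves alone. The total count is $k+1$, where $k$ is the
number of photons taken from the NOON state. Thus $k$ is known, and it is binomially distributed with
mean $\nu$.

A photon taken from arm 1 or arm 2 is created by
$[\hat d_1^\dag+\hat d_2^\dag\pm(\hat d_3^\dag+\hat d_4^\dag)]/2$, respectively. Also,
$\hat c_+^\dag=(\hat d_1^\dag-\hat d_2^\dag)/\sqrt2$ and $\hat c_-^\dag=(\hat d_3^\dag-\hat d_4^\dag)/\sqrt2$. For
signs $s_j=\pm1$, the vector $\hat d_i^\dag(\sum_js_j\hat d_j^\dag)^k\ket0$ has the amplitude
$k!\,s_ik_i\prod_j(s_j^{k_j}/\sqrt{k_j!})$ for the counts $k_1,\dots,k_4$. Up to a factor that depends only
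on $n$, $p$ and $k$, the unnormalized state after the tap is therefore
\begin{equation}
\frac{\ket{n-k}_{a_1}\bigl(\Delta_+\ket{\Phi_+}+\Delta_-\ket{\Phi_-}\bigr)
+(-1)^{k_3+k_4}\ket{n-k}_{a_2}\bigl(\Delta_+\ket{\Phi_+}-\Delta_-\ket{\Phi_-}\bigr)}
{\sqrt{k_1!\,k_2!\,k_3!\,k_4!}},
\label{link}
\end{equation}
where $\Delta_+=k_1-k_2$ and $\Delta_-=k_3-k_4$.

We declare \emph{success} if $k_1+k_2=k_3+k_4=1$. Then $k=1$ and $|\Delta_+|=|\Delta_-|=1$, so
Eq.~(\ref{link}) is the state~(\ref{linked}) with $n-1$ in place of $n$, possibly after a known exchange
of $\hat b_1$ and $\hat b_2$. Among the outcomes with $k=1$, the relative probabilities are
$(\Delta_+^2+\Delta_-^2)/\prod_jk_j!$. This weight is $2$ for the four successful outcomes, $2$ for the four
outcomes with a double count, and $0$ for the remaining two. The success probability is thus
\begin{equation}
P_{\rm s}=\frac12\Pr(k=1)=\frac\nu2\Bigl(1-\frac\nu n\Bigr)^{n-1}\ge\frac\nu2\,e^{-\nu},
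\label{ps}
\end{equation}
where we used $\ln(1-x)\ge-x/(1-x)$ and $\nu\le1$.

After any other outcome we read out and count $\hat b_+$ and $\hat b_-$. The count in $\hat b_-$ is even for
$\ket{\Phi_+}$ and odd for $\ket{\Phi_-}$, so only one of these two states contributes to Eq.~(\ref{link}).
What remains is $\ket{n-k}_{a_1}\pm\ket{n-k}_{a_2}$ with a known sign. \emph{A failed link therefore leaves
the exact NOON state $\ket{\Psi_{n-k}}$.}

\subsection{NOON state at the output of the cell}

The ancilla $\ket{X_{15}}$ has a fixed size. We build it from two known circuits and one link.

First, two photons written into two waves form $\ket{\Psi_2}$ in the basis of their sum and
difference~\cite{Losev2020}. Following~\cite{Cerf}, take two states $\ket{\Psi_n}$ with opposite signs in the
$a$ and $b$ waves, and read out both waves $(\hat a_\sigma-\hat b_\sigma)/\sqrt2$. If no photon is counted,
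the remaining waves $\hat o_\sigma$ are in the state
$2^{-n}(\hat o_1^{\dag2n}-\hat o_2^{\dag2n})\ket0/(2\cdot n!)$. This is $\ket{\Psi_{2n}}$, obtained with
probability $\binom{2n}n/2^{2n+1}$. Otherwise both inputs are discarded and prepared again. For $n=2,4,8$
the probabilities are $3/16$, $35/256$ and $6435/65536$, so $\ket{\Psi_4}$ costs $64/3$ and
$\ket{\Psi_{16}}$ costs
\begin{equation}
\frac{64}3\cdot\frac{512}{35}\cdot\frac{131072}{6435}<6357 .
\end{equation}

Second, $\ket{X_1}$ is a Bell pair, which can be heralded from four photons with probability
$3/16$~\cite{Zhang}. In the cell, write the photons into $\hat e_1,\dots,\hat e_4$ and apply the tap with
$T=1/\sqrt2$ and $\hat d_j=\sum_rh_{jr}\hat e_r/\sqrt8$, where $h$ is a $4\times4$ Hadamard matrix with
entries $\pm1$. Each of the six outcomes with single counts in exactly two detectors leaves
$(\pm\hat e_1^\dag\hat e_2^\dag\pm\hat e_3^\dag\hat e_4^\dag)\ket0/8$, up to a known permutation of the waves.
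Each has probability $1/32$, and the cost is $64/3$.

Third, link $\ket{\Psi_{16}}$ to $\ket{X_1}$ with $\nu=1/8$. Success gives the state~(\ref{linked}) with $15$
photons and one photon, which is $\ket{X_{15}}$. We reuse $\ket{\Psi_{16}}$ after a failure with $k=0$ and
replace it after any other failure. By Eq.~(\ref{ps}), one success takes on average
$1/P_{\rm s}\le16e^{1/8}$ Bell pairs and $\Pr(k\ge1)/P_{\rm s}\le2e^{1/8}$ states $\ket{\Psi_{16}}$. The cost of
$\ket{X_{15}}$ is at most
\begin{equation}
2e^{1/8}\cdot6357+16e^{1/8}\cdot\frac{64}3<1.5\times10^4 .
\label{ancilla}
\end{equation}

The doubling occupies at most eight waves, namely a waiting $\ket{\Psi_8}$, a waiting $\ket{\Psi_4}$ and two
copies of $\ket{\Psi_2}$, and it uses complete readouts only. The other two steps occupy at most seven waves,
including the empty one. With two more waves for the growing state, $M=10$ is sufficient.

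We can now define the growth cycle for a stored state $\ket{\Psi_n}$ with $n<N$, where $N\ge3$. If $n\le2$, we
replace the state by $\ket{\Psi_4}$. If $n\ge3$, we prepare $\ket{X_{15}}$, link it to $\ket{\Psi_n}$ with
$\nu=1/3$, and apply the two-arm merging in case of success. The link removes $\nu$ photons on average.
After a success $n-1\ge2$ photons remain, so Eq.~(\ref{merge}) applies, and
\begin{equation}
\av{n'-n}\ge\frac92\cdot\frac16\,e^{-1/3}-\frac13>\frac15 .
\label{drift}
\end{equation}
In both cases the cycle ends in an exact NOON state of known size $n'\le n+15$, gains more than $1/5$ on
average, and has a mean cost below $1.5\times10^4$.

If a cycle ends with a size $n>N$, we remove the excess with weak taps, as is done for Fock states
in~\cite{Motes,Svarc}. We tap the fraction $1/(30n)$ from both arms, counting in the $\pm$ basis, and repeat
until $n\le N$. By the argument after Eq.~(\ref{twoarm}), the state remains a NOON state. The count is
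binomial. Given that it is nonzero, its excess over one has mean at most $1/30$: condition on the first
photon that is removed, and note that the later ones are independent.

At most $14$ nonzero counts are needed. Such a stage therefore ends exactly at $N$ with probability at
least $1-14/30>1/2$, and it removes on average at most $14\cdot31/30<15$ photons. If it ends below $N$, the
growth resumes. The mean number of these stages is at most two, so together they remove at most $30$
photons on average.

Let $L$ be the number of growth cycles until the size equals $N$. After each cycle and any subsequent
removal, the size is at most $N$. Adding the mean increments gives
\begin{equation}
\tfrac15\,\av{\min(L,j)}-30\le N\qquad\text{for every } j .
\end{equation}
Hence $L$ is finite with probability one and $\av L\le5(N+30)$. The cost bound~(\ref{ancilla}) holds for each
cycle whatever the previous history, so the total cost is at most $1.5\times10^4\,\av L$. Finally, we read out
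$\hat a_1$ and then $\hat a_2$, and release the two pulses.

\emph{We conclude that, for every $N$, a cell with ten spin waves emits two pulses in the exact NOON
state~(\ref{noon}) with probability one, at a cost}
\begin{equation}
\mathcal C_{\rm NOON}(N)\le7.5\times10^4\,(N+30).
\label{main}
\end{equation}
The mean number of readouts in a cycle or a removal stage is bounded independently of $N$, so the mean total
number of operations is also $O(N)$.

\section{Conclusion}

We have extended bunching inside a memory cell from two photons to any number of photons. Exact Fock and
NOON states are obtained in a single cell whose number of levels does not depend on $N$, and their
costs~(\ref{fock}) and~(\ref{main}) are optimal up to constant factors. For Fock states, the step from two
spin waves to three changes the cost from exponential to linear. The derivation uses only storage and the
taps~(\ref{tap}), so it applies equally to adjustable beam splitters combined with any ideal memories.

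The constants have not been optimized, and the one for NOON states is large. Repeated doubling~\cite{Cerf},
started from $\ket{\Psi_2}$, is cheaper for small $N$. Its cost is comparable to our bound at $N=64$, and at
$N=128$ it is about $4\times10^8$, against our $1.2\times10^7$.

We have assumed ideal photons, storage and counting, as in the scaling laws with which we compare. One
unnoticed loss can spoil the state, so Eq.~(\ref{main}) determines the scaling allowed by linear optics and is
not a proposal for present-day memories. The Fock-state procedure is much less demanding: within a cycle,
its only feedback is to stop the taps at the first click.

\begin{thebibliography}{99}
\bibitem{KLM} E.~Knill, R.~Laflamme, and G.~J.~Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{Losev2016} A.~S.~Losev, T.~Yu.~Golubeva, and Yu.~M.~Golubev, arXiv:1612.00975.
\bibitem{Campbell} G.~T.~Campbell \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 063601 (2014).
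\bibitem{HOM} C.~K.~Hong, Z.~Y.~Ou, and L.~Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{Raczynski} A.~Raczy\'nski, J.~Zaremba, and S.~Zieli\'nska-Kaniasty, arXiv:quant-ph/0606184.
\bibitem{Losev2020} A.~S.~Losev, T.~Yu.~Golubeva, A.~D.~Manukhova, and Yu.~M.~Golubev,
\emph{Two-photon bunching inside a quantum memory cell}, arXiv:2005.06806.
\bibitem{Fiurasek} J.~Fiur\'a\v{s}ek, Phys. Rev. A \textbf{65}, 053818 (2002).
\bibitem{Kok} P.~Kok, H.~Lee, and J.~P.~Dowling, Phys. Rev. A \textbf{65}, 052104 (2002).
\bibitem{Pryde} G.~J.~Pryde and A.~G.~White, Phys. Rev. A \textbf{68}, 052315 (2003).
\bibitem{Forbes} I.~Forbes \emph{et al.}, Rep. Prog. Phys. \textbf{88}, 086002 (2025).
\bibitem{Armezzani} M.~Armezzani, C.~P.~Lualdi, X.~Gu, P.~G.~Kwiat, and M.~Krenn, arXiv:2607.25501.
\bibitem{CableDowling} H.~Cable and J.~P.~Dowling, Phys. Rev. Lett. \textbf{99}, 163604 (2007);
arXiv:0704.0678.
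\bibitem{Cerf} N.~J.~Cerf, J.~Fiur\'a\v{s}ek, S.~Iblisdir, and S.~Massar, arXiv:quant-ph/0210059.
\bibitem{Motes} K.~R.~Motes \emph{et al.}, Phys. Rev. A \textbf{94}, 012344 (2016); arXiv:1603.00533.
\bibitem{McCusker} K.~T.~McCusker and P.~G.~Kwiat, Phys. Rev. Lett. \textbf{103}, 163602 (2009).
\bibitem{Nielsen} M.~A.~Nielsen, Phys. Rev. Lett. \textbf{93}, 040503 (2004).
\bibitem{BrowneRudolph} D.~E.~Browne and T.~Rudolph, Phys. Rev. Lett. \textbf{95}, 010501 (2005).
\bibitem{Dolinar} S.~J.~Dolinar, MIT Res. Lab. Electron. Quart. Prog. Rep. \textbf{111}, 115 (1973).
\bibitem{Molmer} K.~M{\o}lmer, Phys. Rev. A \textbf{55}, 3195 (1997).
\bibitem{CableThesis} H.~Cable, \emph{Localising Relational Degrees of Freedom in Quantum Mechanics},
arXiv:quant-ph/0602107.
\bibitem{Zhang} Q.~Zhang \emph{et al.}, Phys. Rev. A \textbf{77}, 062316 (2008).
\bibitem{Svarc} V.~\v{S}varc, J.~Hlou\v{s}ek, M.~Nov\'akov\'a, J.~Fiur\'a\v{s}ek, and M.~Je\v{z}ek,
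arXiv:2004.14436.
\end{thebibliography}

\end{document}
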